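\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tV}{\widetilde V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title{Maximal Abelian Subalgebras of the Pseudoeuclidean Lie Algebras\\ Beyond Minkowski Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Normal forms and conjugacy criteria are obtained for all maximal Abelian subalgebras (MASAs) of $\fe(p,2)$, under both the isometry group and the conformal group. The list includes families that cannot be built from splitting MASAs, and it depends on $\frac{11}{32}p^2+O(p)$ continuous parameters. For every $q\ge2$ the classification of MASAs of $\fe(p,q)$ contains that of pairs of symmetric matrices under orthogonal similarity. Euclidean and Minkowski spaces are therefore the only tame cases. For every fixed $q$ the least dimension of a MASA is determined up to a bounded error, and for $q\ge4$ it is determined exactly along an arithmetic progression of values of $p$.
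\end{abstract}

\section{Introduction}

A real flat space of signature $(p,q)$, $p\ge q$, has the isometry group $E(p,q)$, and its conformal transformations are represented by $O(p+1,q+1)$. A maximal Abelian subalgebra (MASA) of the isometry algebra $\fe(p,q)$ is a maximal family of commuting Killing fields. Such families supply commuting constants of motion, and ignorable variables for the wave and Hamilton--Jacobi equations. Thomova and Winternitz \cite{TW1} classified them for $q=0$ and $q=1$. In those cases the only continuous invariants are the eigenvalues of one symmetric matrix, and the least dimension of a MASA is $\lceil (p+q)/2\rceil$.

The aim of this article is to determine how far that classification extends. There are three results.
\begin{enumerate}
\item All MASAs of $\fe(p,2)$ are put into explicit normal form, with criteria for isometric and for conformal conjugacy (Theorems \ref{k3}--\ref{summary}).
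\item For every $q\ge2$ the classification problem is wild, in the sense that it contains the classification of arbitrary tuples of matrices under orthogonal similarity (Theorem \ref{wild}).
\item For every fixed $q$ the least dimension of a MASA is $c_qp+O(1)$, with an explicit constant $c_q$ that is smaller than $1/2$ exactly when $q\ge4$ (Theorem \ref{min}).
\end{enumerate}

The closest earlier work is the sequel \cite{TW2} to \cite{TW1}, which builds on the study of $\fo(p,q)$ in \cite{HWZ} and of $\fe(n,\C)$ in \cite{KW}. It gives decomposition theorems for all $(p,q)$ and treats $q=2$ in detail. Nonsplitting MASAs are generated there by attaching translation parts to splitting MASAs \cite[Section 5.1]{TW2}. That procedure does not reach all MASAs: Section \ref{s:wild} gives an example in $\fe(6,2)$. The families responsible for wildness and for the quadratic growth of the number of parameters are of this kind. No novelty is claimed for those members of our list that the procedure does reach, nor for Theorem \ref{dec}.

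Several tools come from elsewhere. The first step of Lemma \ref{nf} is Moore's argument for flat bilinear forms \cite{Mo}. Matrix equations like those of that lemma arise for commuting extensions of symmetric matrices \cite{DST}. Unexpectedly small maximal commutative algebras were found in $\gl(n)$ by Courter \cite{Co}, and our lower bound adapts Laffey's count \cite{La}. The extremal examples for even $q$ are real forms of algebras of Courter--Laffey type, for which see also \cite{NK}. For odd $q$ we use the existence of pure resolutions \cite{EFW,ES}.

Section 2 fixes the notation and reduces the problem to nilpotent MASAs. Section 3 describes those with the largest possible kernel, for all $q\ge2$, and proves wildness. Section 4 is devoted to $\fe(p,2)$ and Section 5 to the minimal dimension. Section 6 contains the conclusions.

\section{General formulation}

\subsection{Definitions and the embedding into the conformal algebra}

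Let $V$ have signature $(p,q)$ and put $\tV=V\oplus\R e\oplus\R e^*$, where $e,e^*$ are null vectors orthogonal to $V$ and $\ip e{e^*}=1$. We identify $\fo(\tV)$ with $\Lambda^2\tV$ by
\[
(a\wedge b)v=\ip bv a-\ip av b,\qquad\text{so that}\qquad [X,a\wedge b]=Xa\wedge b+a\wedge Xb .
\]
The group $E(V)=E(p,q)$ is the stabilizer of $e$ in $O(\tV)$. Its Lie algebra is $\fe(V)=\Lambda^2(e^\perp)$, and the translations are the elements $e\wedge v$, $v\in V$. Conjugacy refers to $E(V)$, and \emph{conformal} conjugacy to $O(\tV)$. A MANS is a MASA consisting of nilpotent elements. The word isotropic means totally isotropic.

For an isotropic subspace $N\ni e$, choose a dual isotropic subspace $N^*\ni e^*$ and put $W=(N\oplus N^*)^\perp$. Stars denote dual basis vectors. By Witt's theorem all choices with $N$ of a given dimension are conjugate. An element of $\fo(\tV)$ preserving $N$ is a sum
\begin{equation}\label{par}
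X=S+R+A+y,\qquad S\in N\wedge N^*=\gl(N),\quad R\in\fo(W),\quad A\in W\wedge N,\quad y\in\Lambda^2N .
\end{equation}
The terms $S$ and $R$ act on $W\wedge N\cong W\otimes N$ and on $\Lambda^2N$ in the natural way. The space $\Lambda^2N$ commutes with $W\wedge N\oplus\Lambda^2N$, and
\begin{equation}\label{br}
[w\wedge n,w'\wedge n']=-\ip w{w'}\,n\wedge n' .
\end{equation}

\subsection{A decomposition theorem}

The following reduction is essentially that of \cite{HWZ,TW2}.

\begin{theorem}\label{dec}
Every MASA of $\fe(V)$ is conjugate to a sum $M_0\oplus M_1\oplus\dots\oplus M_j$ attached to an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_j$. Here $M_0$ is a MANS of $\fe(V_0)$, and $V_0$ may be zero. For $i\ge1$, $M_i$ is a MASA of one of the subalgebras
\[
\fu(m,n)\subset\fo(2m,2n),\qquad \gl(n,\R)\subset\fo(n,n),\qquad \gl(n,\C)\subset\fo(2n,2n)
\]
of $\fo(V_i)$, and is the sum of the centre of that subalgebra and a space of nilpotent elements. Every such sum is a MASA. Two sums are conjugate, or conformally conjugate, if and only if their blocks $M_0$ are so and their other blocks agree up to order and isometry.
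\end{theorem}

\begin{proof}
A MASA $M$ contains the semisimple and nilpotent parts of its elements, because $\fe(V)$ is algebraic. Let $\mathfrak s$ be the space of its semisimple elements. The common kernel of $\mathfrak s$ in $\tV$ is nondegenerate and contains $e$, so after a conjugation it is $V_0\oplus\R e\oplus\R e^*$. Group the nonzero weights of $\mathfrak s$ into classes $\{\pm\chi,\pm\bar\chi\}$, and let $V_i$ be the corresponding real subspaces. The centralizer of $\mathfrak s$ is the direct sum of $\fe(V_0)$ and one of the three listed algebras for each $i$, according as $\chi$ is imaginary, real or neither. By maximality $M$ is a sum of MASAs of these summands. Its semisimple elements vanish on $V_0$ and are central in the other summands.

Conversely, the centralizer of the sum of the centres is the same direct sum, so every sum as in the statement is maximal. The last assertion holds because the weights of $M$ determine $V_0\oplus\R e\oplus\R e^*$ and the spaces $V_i$.
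\end{proof}

For $q\le2$ the blocks $M_i$, $i\ge1$, carry no continuous parameters \cite{HWZ}. They are $\fo(2)$, $\fo(1,1)$, $\gl(1,\C)$, one class in $\gl(2,\R)$ and one class in each $\fu(m,1)$.

\subsection{Classification strategy}

We sort the MANSs by their \emph{kernel} $K=\{v\in\tV:Mv=0\}$, and write $\lambda=\dim K$. Note that $e\in K$.

\begin{lemma}\label{ker}
Let $M$ be a MANS of $\fe(V)$, $V\ne0$. Then $K$ is isotropic and $\Lambda^2K\subset M$. Moreover, $K$ lies in a maximal isotropic subspace $N$ invariant under $M$, and for this $N$ every element of $M$ has $R=0$ in \eqref{par}.
\end{lemma}

\begin{proof}
The algebra $M$ kills a nonzero vector $t$ of $e^\perp/\R e\cong V$. The translation $e\wedge t$ then commutes with $M$ and so belongs to it. This forces $K\subset e^\perp$. Hence $\Lambda^2K$ lies in $\fe(V)$ and commutes with $M$, so $\Lambda^2K\subset M$. Therefore $\Lambda^2K$ kills $K$, which for $\lambda\ge2$ means that $K$ is isotropic. For $\lambda=1$ we have $K=\R e$.

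A commuting family of nilpotent skew operators on an indefinite space kills a nonzero null vector. Indeed, its kernel is orthogonal to its image and meets the image unless the family is zero. Applying this to $N^\perp/N$, starting from $N=K$, we enlarge $N$ until $N^\perp/N$ is definite. A nilpotent skew operator on a definite space is zero.
\end{proof}

\begin{lemma}\label{cent}
Let $M\subset\fe(V)$ be an Abelian algebra of nilpotent elements whose kernel $K$ is isotropic and satisfies $\Lambda^2K\subset M$. Let $X\in\fo(\tV)$ commute with $M$, and if $\lambda=2$ assume that $Xe=0$. Then $X$ is nilpotent, and $XK=0$ if $\lambda\neq2$.
\end{lemma}

\begin{proof}
The operator $X$ preserves $K$. Each of its generalized eigenspaces in $\tV\otimes\C$ is $M$-invariant and therefore meets $K\otimes\C$. Thus $X$ and $X|_K$ have the same eigenvalues. Also $X$ acts as zero on $\Lambda^2K$. For $\lambda\ge3$ this gives $X|_K=0$. For $\lambda=2$ it says that $X|_K$ is traceless, hence nilpotent since $Xe=0$. For $\lambda=1$ the only eigenvalue is zero, because the spectrum of $X$ is symmetric about zero.
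\end{proof}

In particular, for $V\ne0$ every MANS of $\fe(V)$ with $\lambda\ne2$ is also a MASA of the conformal algebra.

One construction will recur. Let $K\ni e$ be isotropic of dimension at least $2$, and let $W=(K\oplus K^*)^\perp$. For a subspace $L\subset W\otimes K$ put
\[
M(L)=L\oplus\Lambda^2K,\qquad L^\perp=\{A\in W\otimes K:[A,L]=0\}.
\]
The \emph{components} of $L$ are the vectors $l(\xi)\in W$, for $l\in L$ and $\xi\in K^*$. The kernel of $M(L)$ is $K$ exactly when they span $W$. In that case an isometry carrying $M(L)$ to $M(L')$ preserves $K$, and so acts on $(K^\perp/K)\otimes K$. Conversely $O(W)\times GL(K)$ is a subgroup of $O(\tV)$. Hence
\begin{equation}\label{conj}
M(L)\text{ and }M(L')\text{ are conjugate}\iff L'\in (O(W)\times G)\,L .
\end{equation}
Here and below, $G$ is the stabilizer of $e$ in $GL(K)$ for conjugacy under $E(V)$, and $G=GL(K)$ for conformal conjugacy.

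\section{MANSs of $\fe(p,q)$ with maximal kernel}

\subsection{The normal form}

\begin{theorem}\label{top}
Let $p\ge q\ge2$. Up to conjugacy, the MANSs of $\fe(p,q)$ with $\lambda=q+1$ are exactly the algebras $M(L)$ with $L=L^\perp\subset W\otimes K$, where $W$ is Euclidean of dimension $p-q$. They are also MASAs of $\fo(p+1,q+1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{ker} such a MANS has the form $M(L)$, and maximality gives $L=L^\perp$. Conversely, let $L=L^\perp$. If $w$ is orthogonal to the components of $L$, then $w\otimes K\subset L^\perp=L$, so $w\perp w$ and $w=0$. Thus $M(L)$ has kernel $K$. By Lemma \ref{cent}, an element of $\fo(\tV)$ commuting with $M(L)$ kills $K$ and is nilpotent. It therefore has $S=R=0$, and $A\in L^\perp=L$.
\end{proof}

\begin{lemma}\label{nf}
Let $W$ be Euclidean and $\dim K=\lambda\ge2$. A subspace $L\subset W\otimes K$ satisfies $L=L^\perp$ if and only if, for some basis $u_0,\dots,u_{\lambda-1}$ of $K$ and some orthogonal splitting $W=\R^d\oplus\R^r$,
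\begin{equation}\label{L}
L=\Big\{a\otimes u_0+\sum_{i\ge1}(Y_ia+P_ia)\otimes u_i\ :\ a\in\R^d\Big\},
\end{equation}
where the symmetric $d\times d$ matrices $Y_i$ and the $r\times d$ matrices $P_i$ satisfy
\begin{equation}\label{eq}
[Y_i,Y_j]=P_j^TP_i-P_i^TP_j ,
\end{equation}
and the linear system
\begin{equation}\label{rk}
(Y_iP_j^T-Y_jP_i^T)b_0+P_i^Tb_j-P_j^Tb_i=0,\qquad 1\le i<j\le\lambda-1,
\end{equation}
has no nonzero solution $b_0,\dots,b_{\lambda-1}\in\R^r$. For a fixed basis of $K$, the action of $O(W)$ on $L$ corresponds to $(Y_i,P_i)\mapsto(gY_ig^T,hP_ig^T)$ with $g\in O(d)$, $h\in O(r)$.
\end{lemma}

\begin{proof}
By \eqref{br}, $l$ and $l'$ commute exactly when $\ip{l(\xi)}{l'(\eta)}=\ip{l(\eta)}{l'(\xi)}$ for all $\xi,\eta$. Let $L\subset L^\perp$, and choose $\xi\ne0$ so that $\dim L(\xi)$ is maximal. Suppose that $l\in L$ has $l(\xi)=0$. Commutativity gives $l(\eta)\perp L(\xi)$ for every $\eta$. On the other hand $l(\eta)\in L(\xi)$, since otherwise $L(\xi+\varepsilon\eta)$ would have larger dimension for small $\varepsilon\neq0$. As $W$ is definite, $l=0$. Taking $u_0^*=\xi$ and $\R^d=L(\xi)$ gives \eqref{L}. For a space of this form, commutativity for the index pairs $(0,i)$ says that $Y_i$ is symmetric, and for the pairs $(i,j)$ it is \eqref{eq}.

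Modulo $L$, an element of $W\otimes K$ is uniquely of the form $b_0\otimes u_0+\sum_{i\ge1}(a_i+b_i)\otimes u_i$, with $a_i\in\R^d$ and $b_i\in\R^r$. It commutes with $L$ exactly when $a_i=P_i^Tb_0$ and $Y_ia_j+P_i^Tb_j=Y_ja_i+P_j^Tb_i$. Eliminating the $a_i$ gives \eqref{rk}. The last assertion holds because $\R^d=L(u_0^*)$ is determined by $L$.
\end{proof}

For $\lambda=2$ the system \eqref{rk} is empty, so $r=0$. Diagonalizing $Y_1$, we get
\begin{equation}\label{lag}
L=\operatorname{span}\{v_i\otimes k_i\},\qquad \{v_i\}\text{ an orthonormal basis of }W,\quad 0\ne k_i\in K .
\end{equation}
This is the situation met in \cite{TW1}. For $\lambda=3$, the condition on \eqref{rk} reads
\begin{equation}\label{rk3}
\operatorname{rank}\,\big(P_1^T,\ P_2^T,\ Y_1P_2^T-Y_2P_1^T\big)=3r .
\end{equation}

\subsection{Wildness for $q\ge2$}\label{s:wild}

For symmetric $r\times r$ matrices $\Phi,\Psi$, take $d=3r$ and
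\begin{equation}\label{ex}
Y_1=\begin{pmatrix}0&0&0\\0&I&0\\0&0&0\end{pmatrix},\quad
Y_2=\begin{pmatrix}\Phi&I&I\\I&\Psi&0\\I&0&0\end{pmatrix},\quad
P_1=(I\ \,0\ \,0),\quad P_2=(0\ \,I\ \,0),
\end{equation}
with $Y_i=0$ and $P_i=0$ for $i\ge3$. Then \eqref{eq} holds. The matrix $Y_1P_2^T-Y_2P_1^T$ is the block column with entries $-\Phi,0,-I$. So the equation $(1,2)$ of \eqref{rk} gives $b_0=b_1=b_2=0$, and the equation $(1,j)$ gives $b_j=0$ for $j\ge3$. We obtain a subspace $L(\Phi,\Psi)=L(\Phi,\Psi)^\perp$ of $\R^{4r}\otimes K$ for every $\lambda\ge3$.

As an example take $r=1$, $\Phi=\Psi=0$, $\lambda=3$ and $u_0=e$. The resulting MASA of $\fe(6,2)$ is spanned by $e\wedge u_1$, $e\wedge u_2$, $u_1\wedge u_2$ and
\begin{gather*}
w_1\wedge e+w_4\wedge u_1+(w_2+w_3)\wedge u_2,\\
w_2\wedge e+w_2\wedge u_1+(w_1+w_4)\wedge u_2,\qquad w_3\wedge e+w_1\wedge u_2,
\end{gather*}
where $w_1,\dots,w_4$ are orthonormal. Its translations are those along $u_1$ and $u_2$. The linear parts of the last three generators span an isotropic subspace of dimension $3$ in the symplectic space $\R^4\otimes\langle u_1,u_2\rangle$ of dimension $8$, and this subspace can be enlarged. So the linear parts and the translations do not form a MASA, and the algebra is not obtained from a splitting one.

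\begin{theorem}\label{wild}
Let $q\ge2$, $r\ge1$ and $p\ge q+4r+10$. There are MANSs $M_{\Phi,\Psi}$ of $\fe(p,q)$, indexed by the pairs of real symmetric $r\times r$ matrices and with generators depending affinely on the pair, for which the following are equivalent.
\begin{enumerate}
\item $M_{\Phi,\Psi}$ and $M_{\Phi',\Psi'}$ are conjugate under $E(p,q)$.
\item They are conjugate under $O(p+1,q+1)$.
\item $\Phi'=g\Phi g^T$ and $\Psi'=g\Psi g^T$ for some $g\in O(r)$.
\end{enumerate}
They are also MASAs of $\fo(p+1,q+1)$.
\end{theorem}

\begin{proof}
Let $\dim K=q+1$. Write $W=\R^{4r}\oplus W_1\oplus\dots\oplus W_4$, where the $W_i$ have the distinct dimensions $1$, $2$, $3$ and $p-q-4r-6$. Choose $k_1,\dots,k_4$ in $\langle u_0,u_1,u_2\rangle$, any three of them independent. Put
\[
L=L(\Phi,\Psi)\oplus\bigoplus_iW_i\otimes k_i,\qquad M_{\Phi,\Psi}=M(L).
\]
The operation $\perp$ respects orthogonal splittings of $W$, so $L=L^\perp$ and Theorem \ref{top} applies. Statement 3 implies statement 1, by means of $\diag(g,g,g,g)$ on $\R^{4r}$, and statement 1 implies statement 2.

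Assume statement 2, so that some $(h,\gamma)\in O(W)\times GL(K)$ carries $L$ to $L'$. The components of an element of $L(\Phi,\Psi)$ along $u_0,u_1,u_2$ are
\[
(a_1,a_2,a_3,0),\qquad(0,a_2,0,a_1),\qquad(\Phi a_1+a_2+a_3,\ a_1+\Psi a_2,\ a_1,\ a_2).
\]
If the last two are multiples of the first, then $a_1=a_2=0$, and then $a_3=0$. Hence the tensors of rank one in $L$, and likewise in $L'$, are exactly the nonzero elements of the spaces $W_i\otimes k_i$. Since the dimensions of these spaces differ, $h$ preserves each $W_i$ and $\gamma$ preserves each line $\R k_i$. Thus $\gamma$ is scalar on $\langle u_0,u_1,u_2\rangle$, and $h$ carries $L(\Phi,\Psi)$ to $L(\Phi',\Psi')$.

By Lemma \ref{nf} there are $g_1\in O(3r)$ and $g\in O(r)$ with $P_ig_1=gP_i$ and $Y_2'=g_1Y_2g_1^T$. The first equations give $g_1=\diag(g,g,g')$ for some $g'\in O(r)$, and the last gives statement 3.
\end{proof}

The problem in statement 3 is the real version of the standard test problem for wildness under unitary similarity \cite{KS}. It contains the classification of any tuple $(C_1,\dots,C_j)$ of square matrices under orthogonal similarity. To see this, take $\Phi=\diag(0,I,2I,\dots,(j+1)I)$, and let the symmetric matrix $\Psi$ have first two block rows $(0,I,\dots,I)$ and $(I,0,C_1,\dots,C_j)$, with zeros in all blocks not thereby determined.

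\section{MASAs of $\fe(p,2)$}

Let $p\ge2$. A maximal isotropic subspace $N$ of $\tV$ has dimension $3$, and the corresponding space $W$ is Euclidean of dimension $p-2$. We treat the cases $\lambda=3,1,2$ in that order.

\subsection{MANSs with $\lambda=3$}

\begin{theorem}\label{k3}
Up to conjugacy, the MANSs of $\fe(p,2)$ with $\lambda=3$ are the algebras $M(L)$, with $L$ as in \eqref{L} and $d+r=p-2$, obtained as follows. Choose numbers $\eta_i,\zeta_i$ and vectors $\alpha_i,\beta_i\in\R^r$, $1\le i\le d$, such that $\omega_{ij}=\ip{\beta_i}{\alpha_j}-\ip{\alpha_i}{\beta_j}$ vanishes whenever $\eta_i=\eta_j$. Put
\begin{gather*}
P_1=(\alpha_1\dots\alpha_d),\qquad P_2=(\beta_1\dots\beta_d),\qquad Y_1=\diag(\eta_i),\\
(Y_2)_{ii}=\zeta_i,\qquad (Y_2)_{ij}=\frac{\omega_{ij}}{\eta_i-\eta_j}\quad(\eta_i\ne\eta_j),
\end{gather*}
let the other entries of $Y_2$ vanish, and require \eqref{rk3}. Such data exist exactly for $0\le r\le(p-2)/4$, and the $\eta_i$ can then be taken distinct. The algebra has dimension $p+1-r$, and conjugacy is governed by \eqref{conj}.
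\end{theorem}

\begin{proof}
Apply Theorem \ref{top} and Lemma \ref{nf}. Diagonalize $Y_1$, and then diagonalize the blocks of $Y_2$ inside the eigenspaces of $Y_1$. Equation \eqref{eq} becomes $(\eta_i-\eta_j)(Y_2)_{ij}=\omega_{ij}$. Condition \eqref{rk3} requires $3r\le d$.

Conversely, let $3r\le d$ and take distinct $\eta_i$. With blocks of sizes $r,r,r,d-3r$, put $P_1=(I\ I\ 0\ 0)$, $P_2=(0\ 0\ I\ 0)$ and $\diag(\zeta_i)=\diag(0,\tau I,0,0)$. The minor formed by the first $3r$ rows in \eqref{rk3} is a polynomial in $\tau$ with leading term $\pm\tau^r$, so it is nonzero for large $\tau$.
\end{proof}

\subsection{MANSs with $\lambda=1$}

\begin{theorem}\label{k1}
Up to conjugacy, the MANSs of $\fe(p,2)$ with $\lambda=1$ are of the following two kinds.
\begin{enumerate}
\item[(a)] Let $N=\langle e,t_1,t_2\rangle$, and let $h_{11},h_{12}=h_{21},h_{22}\in W$ satisfy $\ip{h_{11}}{h_{22}}=|h_{12}|^2$. The algebra $M_h$ is spanned by
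\[
X_i=e\wedge t_i^*+h_{i1}\wedge t_1+h_{i2}\wedge t_2,\qquad e\wedge t_i\quad(i=1,2),
\]
and by the $e\wedge w$ with $w\in W$ orthogonal to all $h_{ij}$. Two such algebras are conjugate if and only if their binary quartics $F(\xi)=|\sum h_{ij}\xi_i\xi_j|^2$ are equivalent under $GL(2,\R)$.
\item[(b)] Let $V=U_0\oplus V'$, where $V'$ is definite or zero and $U_0$ has signature $(3,2)$, $(1,2)$ or $(2,1)$. Let $X_0\in\fe(U_0)$ act on $U=U_0\oplus\langle e,e^*\rangle$ as a single nilpotent Jordan block. The algebra is spanned by $e\wedge V'$ and the odd powers of $X_0$. Each possible signature gives one class.
\end{enumerate}
Algebras of different kinds are not conjugate. Conformal conjugacy gives the same classes.
\end{theorem}

\begin{proof}
\emph{Step 1: the algebras $M_h$.} Suppose that $M$ contains the translations along an isotropic plane $\langle t_1,t_2\rangle$, and put $N=\langle e,t_1,t_2\rangle$. Commutation with these translations gives $MN\subset\R e$. Since $K=\R e$, there are $X_i\in M$ with $S$-part $e\wedge t_i^*$. Conjugation by $\exp(a_1\wedge t_1+a_2\wedge t_2)$ changes the $W\wedge e$ part of $X_i$ by $-a_i\wedge e$. We may therefore assume that
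\[
X_i=e\wedge t_i^*+\textstyle\sum_jh_{ij}\wedge t_j+c_i\,t_1\wedge t_2 .
\]
Then
\[
[X_1,X_2]=(h_{21}-h_{12})\wedge e+c_1e\wedge t_1+c_2e\wedge t_2-\big(\ip{h_{11}}{h_{22}}-\ip{h_{12}}{h_{21}}\big)t_1\wedge t_2,
\]
so the $X_i$ are as in (a).

Let $X'\in\fe(V)$ commute with $X_i$ and $e\wedge t_i$ for $i=1,2$. Modulo these four elements,
\[
X'=R+a_0\wedge e+a_1\wedge t_1+a_2\wedge t_2+c\,t_1\wedge t_2 .
\]
The $W\wedge N$ part of $[X_i,X']$ is $a_i\wedge e-\sum_jRh_{ij}\wedge t_j$, so $a_1=a_2=0$ and $Rh_{ij}=0$. The remaining parts give
\[
\ip{h_{11}}{a_0}=\ip{h_{22}}{a_0}=0,\qquad\ip{h_{12}}{a_0}+c=\ip{h_{12}}{a_0}-c=0 .
\]
Thus $X'-R\in M_h$. If $X'\in M$, then $R=0$ by nilpotency. So $M$ is contained in the Abelian algebra $M_h$, and $M=M_h$. If instead $X'$ commutes with all of $M_h$, then $R$ also kills the vectors orthogonal to the $h_{ij}$, and again $R=0$. Hence every $M_h$ is a MASA, and its kernel is $\R e$. We record that
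\begin{equation}\label{transl}
\text{the elements of $M_h$ that vanish on $N$ are translations.}
\end{equation}

The condition on $h$ says that $\ip{h_{ij}}{h_{kl}}$ is symmetric in all four indices. Thus $F$ determines $h$ up to $O(W)$, and a change of the basis $t_1,t_2$ acts on $F$ by a linear substitution. Conversely, let $X=\xi_1X_1+\xi_2X_2+(\text{a translation in }M_h)$. Following $X$ along the flag $\tV\supset e^\perp\supset N^\perp\supset N\supset\R e$ gives $X^4v=F(\xi)\ip ev e$. So the class of $F$ is an invariant of $M_h$.

\emph{Step 2: the remaining algebras.} Suppose that $M$ contains no isotropic plane of translations. Take $N$ from Lemma \ref{ker}, with a basis $e,t,s$ such that
\[
Xt=\alpha(X)e,\qquad Xs\equiv\beta(X)t\pmod{\R e}\qquad(X\in M).
\]
The functional $\alpha$ is nonzero because $t\notin K$. The functional $\beta$ is nonzero because otherwise $e\wedge N\subset M$. So some $X_0\in M$ has $\alpha\beta\ne0$, and after a change of basis its $S$-part is $S=e\wedge t^*+t\wedge s^*$. We have $[S,W\wedge N]=W\wedge\langle e,t\rangle$ and $[S,\Lambda^2N]=e\wedge N$. Conjugating by $\exp(W\wedge N)$ and then by $\exp(\Lambda^2N)$, we arrange that
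\[
X_0=e\wedge t^*+t\wedge s^*+w_0\wedge s+c\,t\wedge s .
\]
If $w_0=0$ and $c=0$, commutation with $X_0$ puts $M$ inside $\langle X_0,\,e\wedge s^*,\,e\wedge t\rangle+W\wedge e$. This space kills $s^*$, contrary to $K=\R e$. In all other cases $X_0$ acts by
\[
e^*\mapsto-t^*\mapsto s^*+cs\mapsto w_0+2ct\mapsto-|w_0|^2s+2ce\mapsto-|w_0|^2t\mapsto-|w_0|^2e .
\]
These vectors span a nondegenerate subspace $U$, of signature $(4,3)$ if $w_0\ne0$, and of dimension $5$ if $w_0=0$. On $V'=U^\perp$ the operator $X_0$ vanishes.

The centralizer of $X_0$ is the direct sum of the span of its odd powers and of $\fe(V')=\fo(V')\oplus e\wedge V'$. So $M$ is the sum of that span and a MANS of $\fe(V')$. If $V'$ were indefinite, this MANS would kill a null vector of $V'$ and so contain the corresponding translation. Together with $e\wedge t$ this would give an isotropic plane of translations. Hence $V'$ is definite or zero, and $M$ is as in (b). The same centralizer shows that the algebras in (b) are MASAs.

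\emph{Step 3: conjugacy.} In (b) the translations form the sum of $V'$ and a null line orthogonal to it. This separates (b) from (a), and the three signatures from each other. A skew operator with one nilpotent Jordan block on a given space $U$ is unique up to isometry. The isometries of $U$ that rescale it multiply its kernel $\R e$ by arbitrary nonzero scalars. So each signature gives one class.

The algebra $M_h$ is likewise normalized by $-1$ and by the isometries with $e\mapsto c^2e$, $t_i\mapsto ct_i$. A conformal conjugacy between algebras with $\lambda=1$ preserves $\R e$, and can therefore be corrected so as to fix $e$.
\end{proof}

\subsection{MANSs with $\lambda=2$}

Here $W'=(K\oplus K^*)^\perp$ has signature $(p-1,1)$.

\begin{theorem}\label{k2}
Up to conjugacy, the MANSs of $\fe(p,2)$ with $\lambda=2$ are of the following two kinds.
\begin{enumerate}
\item[(a)] The algebras $M(L)$ with $L=\{w\otimes u_0+Qw\otimes u_1:w\in W'\}$, where $u_0,u_1$ is a basis of $K$ and $Q$ is a selfadjoint operator on $W'$. The case $L=W'\otimes e$ is excluded. Conjugacy is governed by \eqref{conj}.
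\item[(b)] For $p\ge3$, take null vectors $s,s^*\in W'$ with $\ip s{s^*}=1$, and an orthonormal basis $w_0,v_1,\dots,v_{p-3}$ of their orthogonal complement $W$ in $W'$. Take nonzero vectors $u,k_1,\dots,k_{p-3}\in K$. Let either $z=0$, or else $p\ge4$, $z\in K\setminus\R u$ and $k_1=u$. The algebra is spanned by $\Lambda^2K$, $u\wedge s$ and
\[
X_0=u\wedge s^*+w_0\wedge s+v_1\wedge z,\qquad v_1\wedge k_1+z\wedge s,\qquad v_i\wedge k_i\quad(i\ge2),
\]
the terms with $v_1$ being absent for $p=3$. The case in which $z=0$ and $u$ and all $k_i$ lie in $\R e$ is excluded.

Two sets of data give conjugate algebras if and only if some $\gamma\in G$ carries the lines $\R k_i$ to the lines $\R\hat k_i$, with multiplicities, and for some $c\ne0$
\[
\gamma u=\pm c^2\hat u,\qquad\gamma z\equiv\pm c\hat z\pmod{\R\hat u},
\]
with independent signs.
\end{enumerate}
The two kinds have dimensions $p+1$ and $p$, respectively.
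\end{theorem}

In (a) one may put $Q$ into its classical canonical form, which is diagonal apart from at most one block of size $2$ or $3$ \cite{GLR}.

\begin{proof}
Take $N=K\oplus\R s$ from Lemma \ref{ker}. Every $X\in M$ satisfies
\[
X\equiv u(X)\wedge s^*+w(X)\wedge s\pmod{W\wedge K\oplus\Lambda^2N},
\]
with $u(X)\in K$ and $w(X)\in W$. The map $X\mapsto u(X)$ is nonzero because $s\notin K$. Commutativity gives
\begin{equation}\label{uw}
w(X')\otimes u(X)=w(X)\otimes u(X') .
\end{equation}

\emph{Step 1: $w(X)=0$ for all $X$.} Then $M=M(L)$ for a Lagrangian subspace $L$ of the symplectic space $W'\otimes K$, and the components of $L$ span $W'$. Suppose that for every line $\R k\subset K$ there is a nonzero $s_k$ with $s_k\otimes k\in L$. The vectors $s_k$ belonging to different lines are orthogonal, so at least two of them are null. In $W'$ two orthogonal null vectors are parallel. Hence $s'\otimes K\subset L$ for some $s'\ne0$, and all components of $L$ are orthogonal to $s'$, which is impossible. Therefore $L\cap(W'\otimes u_1)=0$ for some $u_1\neq 0$, and $L$ is the graph of a selfadjoint operator.

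Conversely, let $L$ be such a graph and let $X\in\fe(V)$ commute with $M(L)$. Write $K=\langle e,k\rangle$ and decompose $X$ as in \eqref{par} with respect to $K$. By Lemma \ref{cent}, $Sk=ce$ for some $c$. We have $A\in L^\perp=L$, and $S+R$ kills $L$. For $a\otimes e+b\otimes k\in L$ this means that $Ra+cb=0$ and $Rb=0$. So $R^2=0$, and the image of $R$ is isotropic, hence of dimension at most one. A skew operator has even rank, so $R=0$. It follows that $X\in M(L)$ unless $L=W'\otimes e$. In that case $e\wedge k^*$ commutes with $M(L)$, which is then not maximal.

\emph{Step 2: $w(X)\ne0$ for some $X$.} By \eqref{uw}, $M=\R X_0\oplus M'$, where $M'\subset W\wedge K\oplus\Lambda^2N$, $u=u(X_0)\neq0$, and $w_0=w(X_0)$ is a unit vector. Let $W_1$ be the orthogonal complement of $w_0$ in $W$. Modulo $\Lambda^2K$ we have
\[
[X_0,w\wedge k]\equiv-\ip{w_0}w\,s\wedge k\qquad(w\in W,\ k\in K),
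\]
while $[X_0,k\wedge s]=k\wedge u$ and $[X_0,\Lambda^2K]=0$. Thus $l\in W\wedge K$ can be completed by an element of $\Lambda^2N$ so as to commute with $X_0$ exactly when $l\in W_1\wedge K$. By maximality, the projection $L$ of $M'$ to $W\wedge K$ is Lagrangian in $W_1\otimes K$. It therefore has the form \eqref{lag}.

The $W\wedge K$ part of $X_0$ can be changed, without changing $L$, in three ways:
\begin{itemize}
\item by an element of $L$, by adding an element of $M'$;
\item by an element of $W\wedge u$, by conjugating with $\exp(w\wedge s)$;
\item by an element of $w_0\wedge K$, by conjugating with $\exp(k\wedge s^*)$.
\end{itemize}
What remains is zero or has the form $v\wedge z$, where $z\notin\R u$ and $v$ is a unit vector with $v\otimes u\in L$. In the second case we take $v_1=v$ and $k_1=u$. Conjugation by $\exp(w_0\wedge k)$ fixes $M'$ and adds $-k\wedge s$ to $X_0$. Since $\Lambda^2K\subset M$, this removes the $\Lambda^2N$ part of $X_0$. Commutation with $X_0$ now gives the generators in (b).

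\emph{Step 3: maximality in (b).} The listed algebra $M$ is Abelian, has dimension $p$ and has kernel $K$. By Lemma \ref{cent}, a MASA $\hat M\supset M$ is a MANS. If its kernel is $K$, then it falls under Step 2, because it acts nontrivially on $K^\perp/K$. It then has dimension $p$ and equals $M$.

Otherwise its kernel is $\R e$, and some $X\in\hat M$ has $XK=\R e$. Following the flag $\tV\supset K^\perp\supset N^\perp\supset N\supset K$ shows that
\begin{equation}\label{fourth}
(cX_0+X')^4v=c^4\ip uv u\qquad(X'\in M').
\end{equation}
As $X$ is nilpotent and commutes with $X_0^4$, we get $Xu=0$, so $u\in\R e$. Hence $\hat M$ contains $e\wedge N$, which is an isotropic plane of translations. By Step 1 of the proof of Theorem \ref{k1} and \eqref{transl}, $M'$ consists of translations. This is exactly the excluded case. In that case $e\wedge k^*$ commutes with $M$, where $K=\langle e,k\rangle$.

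\emph{Step 4: conjugacy in (b).} The spaces $K$ and $N=K+M^2K^\perp$ are determined by $M$. So is $M'$, which consists of the elements acting trivially on $K^\perp/K$. The image of $M'$ in $(N^\perp/N)\otimes K$ determines the lines $\R k_i$ with their multiplicities. By \eqref{fourth}, an element $X=cX_0+X'$ with $c\ne0$ determines $\pm c^2u$.

Now take $\varphi\in u^\perp\setminus K^\perp$. In the Euclidean space $N^\perp/N$, the subspace $M'\varphi+MK^\perp$ is spanned by $w_0$ and the $v_i$ with $k_i\notin\R u$. The distance from $X\varphi$ to this subspace is $|c\ip z\varphi|$. So $X$ also determines $\pm cz$ modulo $\R u$. This proves that the stated condition is necessary.

For sufficiency, first apply $\gamma$ and a permutation of the $v_i$. The isometry
\[
s\mapsto s/c,\qquad s^*\mapsto cs^*,\qquad w_0\mapsto\pm w_0,\qquad v_1\mapsto\pm v_1,
\]
followed by a rescaling of the generators, replaces $(u,z)$ by $(\pm c^2u,\pm cz)$. Finally, if $z\ne0$, add $\tau(v_1\wedge u+z\wedge s)$ to $X_0$ and remove the term $\tau z\wedge s$ as in Step 2. This replaces $z$ by $z+\tau u$.
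\end{proof}

\subsection{Summary of MASAs of $\fe(p,2)$}

Let $\nu(p)$ be the least dimension of a semialgebraic family of subalgebras that meets every conjugacy class of MASAs of $\fe(p,2)$.

\begin{theorem}\label{summary}
Every MASA of $\fe(p,2)$ is conjugate to a sum as in Theorem \ref{dec}. If $V_0$ contains an isotropic plane, then $M_0$ is one of the algebras of Theorems \ref{k3}, \ref{k1} and \ref{k2}. Otherwise, up to the sign of the metric, it is one of the Euclidean or Minkowski MANSs of \cite{TW1}. Moreover,
\[
\nu(p)=\tfrac{11}{32}\,p^2+O(p).
\]
\end{theorem}

\begin{proof}
Only the formula remains to be proved. All blocks except those of Theorem \ref{k3} need $O(p)$ parameters. In Theorem \ref{k3} the group $O(r)$ acts freely on the data, since $P_1$ has rank $r$. So the data can be restricted to a set of dimension at most
\[
f=2d+2rd-\tfrac12r(r-1),
\]
and the basis of $K$ adds at most $9$ parameters. With $d\le p-2-r$ and $r\le(p-2)/4$, the maximum of $f$ is $\frac38p^2-\frac1{32}p^2+O(p)$. This gives the upper bound.

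For the lower bound take $r=\lfloor(p-2)/4\rfloor$, $d=p-2-r$, and fix the basis of $K$. The admissible data with distinct $\eta_i$ form a nonempty open subset of $\R^{2d+2rd}$. By \eqref{conj} and Lemma \ref{nf}, a conjugacy class meets this subset in dimension at most $\dim GL(K)+\dim O(r)$, because only finitely many $g\in O(d)$ keep $Y_1$ diagonal. Hence $\nu(p)\ge f-9$.
\end{proof}

\section{MASAs of minimal dimension}

Let $\mu(p,q)$ be the least dimension of a MASA of $\fe(p,q)$. In this section $q$ is fixed, and $O(1)$ denotes a quantity bounded in terms of $q$.

\begin{theorem}\label{min}
We have $\mu(p,q)=c_qp+O(1)$, where
\[
c_q=\frac12\quad(q\le3),\qquad c_q=\frac{2q}{q^2+4}\quad(q\ge4\text{ even}),\qquad c_q=\frac{2(q+1)}{q^2+q+2}\quad(q\ge5\text{ odd}).
\]
For $q\ge4$ put $\gamma_q=1+q^2/4$ if $q$ is even, and $\gamma_q=q(q+1)/2$ if $q$ is odd. Then for all sufficiently large $p$
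\begin{equation}\label{sharp}
\mu(p,q)\ge\gamma_q+c_q(p-q),
\end{equation}
with equality if in addition $p-q$ is divisible by a certain positive integer $m_q$. For even $q$ one can take $m_q=q^2/2+2$.
\end{theorem}

\subsection{The lower bound}

Decompose a MASA $M$ as in Theorem \ref{dec}. The blocks of type $\gl$ occupy at most $2q$ dimensions of $V$. A definite unitary block has no nilpotent elements, so it is $\fo(2)$. There remain $M_0$ and at most $q/2$ indefinite unitary blocks. We treat these together.

Let $\mathfrak n$ be the space of nilpotent elements of such a block $M_i$. The argument of Lemma \ref{ker} gives an invariant maximal isotropic subspace $N$, complex in the unitary case, with a definite space $W$. We have
\[
\mathfrak n\subset\gl(N)\oplus E_N\oplus Z_N,\qquad E_N=\Hom(W,N).
\]
In the real case $Z_N=\Lambda^2N$. In the unitary case the maps in $E_N$ are complex linear, and $Z_N$ is the real span of the operators $z_n:v\mapsto i\ip vn n$, $n\in N$. Let $K\ne0$ be the subspace of $N$ killed by $\mathfrak n$, and let $\lambda$ be its real or complex dimension, respectively. Then
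\begin{align*}
\lambda&\le q+1,&\dim Z_K&=\lambda(\lambda-1)/2&&\text{in the real case},\\
\lambda&\le q/2,&\dim_\R Z_K&=\lambda^2&&\text{in the unitary case}.
\end{align*}

The subspace $\mathfrak n'=\mathfrak n\cap(E_N\oplus Z_N)$ has codimension $O(1)$ in $\mathfrak n$. Let $L$ be its projection to $E_N$. Commutativity gives $SA=0$ for every $A\in L$ and every $S$-part of an element of $\mathfrak n$. Hence $L\subset E_K$.

For an element of $E_K$, commuting with $\mathfrak n'$ amounts to at most $\dim L\cdot\dim Z_K$ real linear conditions. Commuting with the rest of $\mathfrak n$ adds $O(1)$ conditions, because the brackets lie in $Z_N$. By maximality every solution lies in $L$. Since $\dim_\R E_K=\lambda\dim_\R W$, we get
\begin{equation}\label{count}
(1+\dim Z_K)\dim L\ge\lambda\dim_\R W-O(1).
\end{equation}
If $K=N$, then $\mathfrak n=L\oplus Z_N$ and the error term is absent.

It follows that $\dim M_i\ge\rho\dim_\R V_i-O(1)$, where $\rho$ is
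\[
a(\lambda)=\frac{2\lambda}{\lambda^2-\lambda+2}\quad\text{in the real case},\qquad b(\lambda)=\frac{\lambda}{\lambda^2+1}\quad\text{in the unitary case}.
\]
We have $a(1)=a(2)>a(3)>\cdots$ and $\frac12=b(1)>b(2)>\cdots$, and $a(4)>\frac12$. For even $q\ge2$ we have $b(q/2)<a(q+1)$. For odd $q\geq3$, the inequality $a(q+1)<b((q-1)/2)$ is equivalent to $q^2-2q-7>0$, that is, to $q\ge5$. So the least of all the ratios, including the ratio $\frac12$ of $\fo(2)$, is $c_q$. This proves that $\dim M\ge c_qp-O(1)$.

For $q\ge4$ the least ratio belongs to just one type of block. It is the unitary type with $\lambda=q/2$ for even $q$, and the real type with $\lambda=q+1$ for odd $q$. If $M$ has no such block, then $\dim M\ge c'p-O(1)$ with a constant $c'>c_q$, and \eqref{sharp} holds for large $p$.

If $M$ has such a block, then $K=N$ and the block occupies a space of signature $(p_0,q)$ with $p_0\ge q$. By \eqref{count} without its error term, the block has dimension at least $\gamma_q+c_q(p_0-q)$. The orthogonal complement is Euclidean, so the other blocks are copies of $\fo(2)$ and translations. They contribute at least $(p-p_0)/2$. This proves \eqref{sharp}.

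\subsection{Construction of extremal MASAs}

For $q\le3$, a sum of blocks $\fo(2)$ and $\fo(1,1)$ and at most one translation is a MASA of dimension $\lceil(p+q)/2\rceil$. For $q\ge4$ we need equality in \eqref{count} with a \emph{definite} space $W$. The next lemma allows us to work over $\C$, where the signature disappears.

Let $[\,,]:\Lambda^2E\to Z$ be an alternating map with $Z\ne0$. Call a subspace $L\subset L^\perp$ of $E$ \emph{extremal} if $L=L^\perp$ and $\dim E=(1+\dim Z)\dim L$.

\begin{lemma}\label{real}
Let $E$, $Z$ and the bracket be real. If $E\otimes\C$ contains an extremal subspace, then so does $E$.
\end{lemma}

\begin{proof}
Let $\mathcal F_j$ be the variety of pairwise commuting tuples $l_1,\dots,l_j\in E\otimes\C$ for which $x\mapsto([l_i,x])_i$ maps onto $(Z\otimes\C)^j$. Such tuples are linearly independent. For $d=\dim E/(1+\dim Z)$, the points of $\mathcal F_d$ are exactly the bases of extremal subspaces.

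Over $\mathcal F_{j-1}$ the spaces $\{l_1,\dots,l_{j-1}\}^\perp$ form a vector bundle defined over $\R$, and $\mathcal F_j$ is Zariski open in its total space. By induction, real points are Zariski dense in every $\mathcal F_j$. As $\mathcal F_d$ is nonempty, it has a real point.
\end{proof}

\paragraph{Odd $q$.} Put $\lambda=q+1$, and write $K$ for its complexification in this construction. We use the following theorem \cite{EFW}, \cite[Theorem 0.1]{ES}.

\begin{quote}
For any integers $d_0<\dots<d_\lambda$ there is a nonzero graded module $F$ of finite length over the complex polynomial ring in $\lambda$ variables such that $\operatorname{Tor}_i(F,\C)$ is concentrated in degree $d_i$ for $0\le i\le\lambda$.
\end{quote}

Apply it to the ring $\operatorname{Sym}(K^*)$, with the sequence obtained from $0,1,\dots,\lambda+2$ by omitting $2$ and $\lambda$. The module $F$ is generated in degree $0$, and its socle has degree $d_\lambda-\lambda=2$. So $F=F_0\oplus F_1\oplus F_2$. The Koszul complex of $F$ computes $\operatorname{Tor}(F,\C)$ and is therefore exact in degrees $\lambda$ and $2$. In degree $\lambda$ we use $\Lambda^{\lambda-i}K^*\cong\Lambda^iK$, and in degree $2$ we dualize. This gives exact sequences
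\begin{gather*}
0\to F_0\to F_1\otimes K\to F_2\otimes\Lambda^2K\to0,\\
0\to F_2^*\to F_1^*\otimes K\to F_0^*\otimes\Lambda^2K\to0 .
\end{gather*}
Give $W_\C=F_1\oplus F_1^*$ its natural symmetric form, and put $L=F_0\oplus F_2^*\subset W_\C\otimes K$. By \eqref{br}, the bracket with $L$ is the map $W_\C\otimes K\to L^*\otimes\Lambda^2K$ given, up to signs, by the two surjections above. It is onto and has kernel $L$, so $L$ is extremal.

By Lemma \ref{real} there is an extremal subspace for the Euclidean space $W$ of dimension $m_q=2\dim F_1$. Orthogonal sums give one whenever $m_q$ divides $\dim W=p-q$. By Theorem \ref{top}, $M(L)$ is then a MASA, and it has dimension $\gamma_q+c_q(p-q)$.

\paragraph{Even $q$.} Put $\lambda=q/2=\dim_\C N$, and let $W$ be positive definite of complex dimension $\lambda^2+1$. After complexification,
\[
E_N\otimes\C=\Hom(K_1,W_1)\oplus\Hom(W_1,K_2),\qquad Z_N\otimes\C=\Hom(K_1,K_2),
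\]
where $\dim K_i=\lambda$ and $\dim W_1=\lambda^2+1$. The bracket of $(\alpha,\beta)$ and $(\alpha',\beta')$ is $\beta\alpha'-\beta'\alpha$.

We use the algebra called the standard brick in \cite{NK}. Take $W_1=\C\oplus(K_1\otimes K_2)$, and let $L$ consist of the pairs
\[
\alpha(x)=(\xi(x),\,x\otimes b),\qquad\beta(c,\,x\otimes b')=cb+\xi(x)b'\qquad(\xi\in K_1^*,\ b\in K_2).
\]
These pairs commute. Modulo $L$, any pair has $\alpha$ with values in $K_1\otimes K_2$ and $\beta$ vanishing on $\C$. If it commutes with $L$, then $\beta(x\otimes b)=(\xi\otimes1)\alpha(x)$ for all $\xi$ and $b$, so it is zero. Thus $L=L^\perp$ has dimension $2\lambda$ and is extremal. Lemma \ref{real} and orthogonal sums give a real extremal subspace $L\subset E_N$ whenever $m_q=2(\lambda^2+1)$ divides $\dim_\R W=p-q$.

The algebra $M=\R\,iI\oplus L\oplus Z_N$ has dimension $\gamma_q+c_q(p-q)$. To see that it is a MASA, let $X\in\fe(V)$ commute with it. Since $X$ commutes with $iI$, it lies in the unitary algebra. It preserves the image $\C n$ of each $z_n$, so it acts on $N$ as a scalar $\sigma$. From $[X,z_n]=(\sigma+\bar\sigma)z_n$ we see that $\sigma$ is imaginary. Subtracting $\sigma I$ leaves $X=R+A+y$, with $A\in L^\perp=L$ and $l\circ R=0$ for all $l\in L$.

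Let $W''\subset W$ be the common kernel of the maps in $L$. Every map $W\to N$ vanishing on the orthogonal complement of $W''$ lies in $L^\perp=L$, and hence also vanishes on $W''$. So $W''=0$. Therefore $R=0$ and $X\in M$.

\medskip
For the remaining values of $p$, add fewer than $m_q$ Euclidean dimensions together with the translations along them. This gives a MASA of dimension $c_qp+O(1)$ and completes the proof of Theorem \ref{min}. \qed

\medskip
For instance, the construction gives a MASA of dimension $13$ in $\fe(24,4)$, although $\fo(24,4)$ has rank $14$.

\section{Conclusions}

The classification of \cite{TW1} for $q\le1$ is governed by one symmetric matrix. For $q=2$ there are two symmetric matrices, and by \eqref{eq} they need not commute. Explicit normal forms still exist and are summed up in Theorem \ref{summary}. From $p=6$ on they include noncommuting pairs, and the number of parameters grows quadratically with $p$.

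For $q\ge3$ we have described the MANSs with maximal kernel, but not the others. By Theorem \ref{wild}, any classification for a fixed $q\ge2$ and all $p$ must include a classification of all tuples of matrices under orthogonal similarity. The same holds for the conformal algebras $\fo(p+1,q+1)$.

The leading term of the minimal dimension is given by Theorem \ref{min} for every $q$. For $q\ge4$ the exact value for small $p$, and for $p$ outside the stated progression, is not determined here.

\begin{thebibliography}{99}

\bibitem{TW1} Z.~Thomova and P.~Winternitz. Maximal Abelian subgroups of the isometry and conformal groups of Euclidean and Minkowski spaces. arXiv:physics/9707005, 1997.

\bibitem{TW2} Z.~Thomova and P.~Winternitz. Maximal Abelian subalgebras of $e(p,q)$ algebras. arXiv:math/9805024, 1998.

\bibitem{HWZ} V.~Hussin, P.~Winternitz and H.~Zassenhaus. Maximal Abelian subalgebras of pseudoorthogonal Lie algebras. {\em Linear Algebra Appl.}, 173:125--163, 1992.

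\bibitem{KW} E.G.~Kalnins and P.~Winternitz. Maximal Abelian subalgebras of complex Euclidean Lie algebras. {\em Can. J. Phys.}, 72:389--404, 1994.

\bibitem{Mo} J.D.~Moore. Submanifolds of constant positive curvature I. {\em Duke Math. J.}, 44:449--484, 1977.

\bibitem{DST} I.~Degani, J.~Schiff and D.~Tannor. Commuting extensions and cubature formulae. arXiv:math/0408076, 2004.

\bibitem{Co} R.C.~Courter. The dimension of maximal commutative subalgebras of $K_n$. {\em Duke Math. J.}, 32:225--232, 1965.

\bibitem{La} T.J.~Laffey. The minimal dimension of maximal commutative subalgebras of full matrix algebras. {\em Linear Algebra Appl.}, 71:199--212, 1985.

\bibitem{NK} M.~Nowak-K\c{e}pczyk. Stack constructions and equality cases for Laffey's bound for maximal commutative matrix algebras. arXiv:2605.01387, 2026.

\bibitem{EFW} D.~Eisenbud, G.~Fl{\o}ystad and J.~Weyman. The existence of equivariant pure free resolutions. {\em Ann. Inst. Fourier}, 61:905--926, 2011.

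\bibitem{ES} D.~Eisenbud and F.-O.~Schreyer. Betti numbers of graded modules and cohomology of vector bundles. {\em J. Amer. Math. Soc.}, 22:859--888, 2009; arXiv:0712.1843.

\bibitem{KS} S.A.~Kruglyak and Yu.S.~Samoilenko. Unitary equivalence of sets of self-adjoint operators. {\em Funct. Anal. Appl.}, 14:48--50, 1980.

\bibitem{GLR} I.~Gohberg, P.~Lancaster and L.~Rodman. {\em Indefinite Linear Algebra and Applications}. Birkh\"auser, Basel, 2005.

\end{thebibliography}
\end{document}
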